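# Critical dynamics and stability of $\mathcal N=2^*$ and other Einstein-scalar plasmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study plasmas dual to Einstein gravity with any number of relevant scalars and an arbitrary potential. This class includes $\mathcal N=2^*$ gauge theory. Near a state with vanishing speed of sound we derive the singular part of the dynamical susceptibility from the bulk equations, and express all its coefficients through the equilibrium geometry. The exponents $\nu=\frac14$ and $\eta=0$, found numerically for $\mathcal N=2^*$ plasma by Buchel and Pagnutti, follow for every non-degenerate quadratic turning point of the temperature. The dynamical exponent is $z=2$, rather than the reported $z=0$. We also count the growing modes at arbitrary momentum. A non-degenerate black brane has none if and only if $c_s^2\ge0$ and it has none at zero momentum. Thus homogeneous instabilities are the only way in which the Gubser-Mitra conjecture can fail for these branes.

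**Contents**

1. Introduction
2. Holographic duality for Einstein-scalar plasmas
3. Fluctuations of Einstein-scalar plasmas
4. Stability at arbitrary momentum
5. Critical exponents $\{\nu,\eta\}$ and $z$
6. Conclusions

## 1 Introduction

Holography [1] reduces the physics of certain strongly coupled plasmas to classical gravity. Its most useful results do not depend on the details of the model. Two examples are:

- the ratio of the shear viscosity to the entropy density [2,3],
$$\frac{\eta_{\rm sh}}{s}=\frac1{4\pi}\,;\tag{1.1}$$
- the Eling-Oz formula [4] for the bulk viscosity in terms of the horizon values of the scalars,
$$\frac{\zeta}{\eta_{\rm sh}}=\sum_I\left(\frac{\partial\phi^I_h}{\partial\ln s}\right)^2 .\tag{1.2}$$

In this paper we obtain statements of similar generality for critical phenomena and for stability.

Buchel and Pagnutti [5] studied $\mathcal N=2^*$ plasma at its minimal temperature $T_c$, where the speed of sound vanishes. They found numerically
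$$(\alpha,\beta,\gamma,\delta,\nu,\eta;\,z)=\left(\tfrac12,\tfrac12,\tfrac12,2,\tfrac14,0;\,0\right).\tag{1.3}$$
The same static exponents occur in R-charged $\mathcal N=4$ plasma [6,7].

States with $c_s^2=0$ have since been studied as spinodal points. Attems et al. [8] used second-order hydrodynamics to write the dispersion relation
$$\omega=-\tfrac i2\Gamma q^2\pm\sqrt{c_s^2q^2-\left(f_L+\tfrac14\Gamma^2\right)q^4}\,,\tag{1.4}$$
and fitted $f_L$ to simulations of one model. They also found that some second-order transport coefficients diverge at $c_s^2=0$. Caddeo et al. [9] obtained a divergent correlation length from an effective scalar-fluid theory, with coefficients fitted to numerical quasinormal modes. To get critical exponents from such descriptions one must know that the gradient coefficient is finite, nonzero and of the right sign. One must also control the omitted terms at the critical point. We establish these facts directly in the bulk, and give a formula for the coefficient.

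A related question is whether a plasma can be cooled to $T_c$ without meeting an instability at finite momentum. Gubser and Mitra [10] conjectured that a black brane is dynamically stable exactly when it is thermodynamically stable. That thermodynamic instability implies dynamical instability is well understood [11,12,13]. The converse has analytic support in examples [14], but fails when a scalar condenses [15,16]. For general Einstein-scalar backgrounds, Jansen, Rostworowski and Rutkowski [17] derived master equations and proved stability in the tensor and vector channels. In the sound channel, [9] relates the type of instability to the sign of the specific heat within the effective theory. We give an exact count of the growing sound-channel modes, valid for every potential and every momentum. To our knowledge no such count was known.

In section 2 we describe the models. In section 3 we reduce the sound channel to one symmetric matrix equation, and solve it at zero frequency and momentum. Section 4 treats stability. The critical exponents and amplitudes are computed in section 5, and the results are collected in section 6.

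## 2 Holographic duality for Einstein-scalar plasmas

Consider a plasma in $p\ge2$ spatial dimensions, $d=p+1$, with dual action
$$I=\frac1{16\pi G_N}\int d^{p+2}x\sqrt{-g}\Big[\mathcal R-\frac12\sum_{I=1}^n(\partial\phi^I)^2-V(\phi)\Big].\tag{2.1}$$
The potential is analytic and has an AdS extremum of radius $L$ at $\phi=0$. The dual operators $\mathcal O_I$ have dimensions $d/2\le\Delta_I<d$. Their sources $J^I$ are the non-normalizable coefficients of $\phi^I$.

The Pilch-Warner action [18] of $\mathcal N=2^*$ theory has $p=3$, $L=2$, $\phi=(\sqrt{24}\,\alpha,\sqrt8\,\chi)$, $J\propto(m_b^2,m_f)$, and
$$V=-e^{-4\alpha}-2e^{2\alpha}\cosh2\chi+\tfrac14e^{8\alpha}\sinh^22\chi .\tag{2.2}$$

An equilibrium state is an asymptotically AdS black brane $ds^2=b^2(-f\,dt^2+d\vec x^{\,2})+dr^2$ with $T>0$. The Einstein equations imply that $b^{d}f^{-1/2}\partial_rf$ is a constant $w$. Evaluating it at the horizon gives $w=4\pi Tb_h^p=16\pi G_N\,sT$. We can therefore use $f\in[0,1)$ as the radial coordinate:
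$$ds^2=b^2(-f\,dt^2+d\vec x^{\,2})+a\,\frac{df^2}{f},\qquad a=\mu b^2,\qquad \mu\equiv\frac{b^{2p}}{w^2}.\tag{2.3}$$
Primes denote $\partial_f$.

We combine the warp factor and the scalars into a vector with components $0,1,\dots,n$:
$$\Xi=(0,\phi)-p\,k\ln b,\qquad k=\Big(\sqrt{\tfrac{2(p-1)}p},0,\dots,0\Big),\qquad Z=\Xi',\qquad B=2p\,\frac{b'}b .\tag{2.4}$$
With $\partial=(0,\partial_\phi)$, the background equations are
$$G\equiv(fZ)'=a(\partial+k)V,\qquad B'=B^2-|Z|^2 .\tag{2.5}$$
The zeroth component of the first equation is $(fB)'=-2aV$. Differentiating $G$ and using $k\cdot Z=-\frac{p-1}pB$ gives
$$UZ=G'-2BG,\qquad U\equiv a\,(\partial+k)\otimes(\partial+k)V .\tag{2.6}$$

Near the boundary, $u\equiv1-f\to0$, we have
$$b\propto u^{-1/d},\qquad B\simeq\frac{2p}{d\,u},\qquad a\simeq\frac{L^2}{d^2u^2},\qquad\phi=O(u^\iota),\tag{2.7}$$
with relative corrections $O(u^\iota)$ for some $\iota>0$. By (2.5), $(Bb^{-d})'=-b^{-d}|\phi'|^2\le0$. Hence $B>0$ everywhere.

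The horizon values $\Xi_h$ are coordinates on the $(n+1)$-dimensional space of black branes, and $T$, $s$, $J^I$ are functions on this space. We call a state *non-degenerate* if $(s,J^I)$ are also local coordinates there. At such a state the speed of sound
$$c_s^2=\left(\frac{\partial\ln T}{\partial\ln s}\right)_J\tag{2.8}$$
is finite. By a *critical point* we mean a non-degenerate state with $c_s^2=0$.

## 3 Fluctuations of Einstein-scalar plasmas

### 3.1 Dynamical susceptibility: gauge theory perspective

We normalize the expectation values by $d\mathcal E=Tds-\mathcal O_I\,dJ^I$. The dynamical susceptibility $\chi_{IK}(\omega,q)=\delta\mathcal O_I/\delta J^K$ is the retarded response to a source $\propto e^{-i\omega t+iqx}$, at fixed boundary metric. The exponents $\{\nu,\eta,z\}$ are defined by the scaling of its singular part [19]:
$$\chi\simeq\xi^{2-\eta}\,\mathcal F(q\xi,\omega\xi^z),\qquad\xi\propto|t_r|^{-\nu},\qquad t_r=\frac{T-T_c}{T_c}.\tag{3.1}$$
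When the slow variable is conserved, $z$ must be read off at fixed nonzero $q\xi$. This point is stressed in [7].

### 3.2 Dynamical susceptibility: gravity perspective

Consider helicity-0 fluctuations with $\omega,q\ne0$. We choose the gauge $h_{tx}=h_{tf}=h_{xf}=0$. The first two conditions fix the $x$ and $f$ components of the gauge vector in terms of its $t$ component. The third is a first-order equation for that component, so a one-parameter residual freedom remains.

Write $g_{ii}\to g_{ii}(1+2H_i)$ for $i=t,x,f,\perp$, where $\perp$ is any transverse direction, and define
$$X=(0,\delta\phi)-p\,kH_\perp,\qquad R=H_t+(p-1)H_\perp,\qquad S=H_x+(p-1)H_\perp .\tag{3.2}$$
For a diagonal metric with entries $\pm e^{2A_i}$, the off-diagonal Einstein equations read
$$\sum_{l\ne i,j}\big(\partial_iA_l\,\partial_jA_i+\partial_jA_l\,\partial_iA_j-\partial_iA_l\,\partial_jA_l-\partial_i\partial_jA_l\big)=\tfrac12\partial_i\phi\cdot\partial_j\phi .$$
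The $tx$ equation gives $H_f=-(p-1)H_\perp=\frac12k\cdot X$. The scalar equations and the $\perp\perp$ Ricci equation combine into $\Box\,\Xi=(\partial+k)V$, where $b^2$ now stands for $g_{\perp\perp}$. This equation and the $tf$ and $xf$ equations linearize to
$$\begin{gathered}(fX')'+fZ\,(R+S)'=\Big[\mu\Big(q^2-\frac{\omega^2}f\Big)+U\Big]X,\\ 2S'-\frac Sf+Z\cdot X=0,\qquad 2R'+\frac Rf+Z\cdot X=0 .\end{gathered}\tag{3.3}$$
The radial Hamiltonian constraint is
$$C\equiv fB(R+S)'+S'-fZ\cdot X'+G\cdot X-2\mu\Big(q^2R-\frac{\omega^2}fS\Big)=0 .\tag{3.4}$$
The remaining equations follow from the Bianchi identities.

Equations (3.3), (2.5) and (2.6) imply
$$C'=\Big(B-\frac1{2f}\Big)C,\qquad\text{so that}\qquad C\propto b^{2p}f^{-1/2}.\tag{3.5}$$
For ${\rm Im}\,\omega>-2\pi T$ and any $X_h\in\mathbb C^{n+1}$, the Frobenius method gives a unique incoming solution of (3.3),
$$X=f^{-i\omega/4\pi T}\big(X_h+O(f)\big),\qquad R,\,S=O\big(f^{1-i\omega/4\pi T}\big).\tag{3.6}$$
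For this solution $C=o(f^{-1/2})$, so $C=0$ by (3.5).

We now eliminate $R$ and $S$. Let
$$v=\frac\omega q,\qquad \hat f=f-v^2,\qquad D=1+B\hat f,\qquad\theta=\frac{\hat f}D,$$
and define
$$\psi=\frac{2(fR-v^2S)}D,\qquad Q=X-Z\psi .\tag{3.7}$$
We only need $v^2\notin[0,\infty)$ or $|v|$ small. In both cases $D\ne0$, because $B>0$.

The vector $Q$ is gauge invariant. Indeed, $\partial_t+v\partial_x$ is a Killing vector of the perturbed metric, so both $\Xi$ and $\Phi\equiv-|\partial_t+v\partial_x|^2g_{\perp\perp}^{\,p-1}$ transform as scalars. Since $\psi=\delta\Phi/\Phi'$, $Q$ is the fluctuation of $\Xi$ at fixed $\Phi$. It is a recombination of the variables of [20,21], analogous to the Mukhanov-Sasaki variable of cosmology.

From (3.3) and $D'=BD-\hat f|Z|^2$ we find
$$\psi'=\Big(\frac1{2f}-B\Big)\psi-\theta\,Z\cdot Q .\tag{3.8}$$
Substituting $X=Q+Z\psi$ in (3.3), and using (2.6) and (3.8), gives
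$$\begin{gathered}(fQ')'-\Big[\mu\Big(q^2-\frac{\omega^2}f\Big)+U\Big]Q=2\theta(Z\cdot Q)\,G-\Lambda Z,\\ \Lambda=f\Big(R+S+\psi'-\frac\psi f\Big)'-\frac{\mu q^2\hat f\psi}f .\end{gathered}\tag{3.9}$$
The last term of (3.4) equals $-\mu q^2D\psi/f$. We use it to remove $q^2$ from $\Lambda$:
$$D\Lambda=(fR'+v^2S')+\hat f\,(fZ\cdot X'-G\cdot X)+Df\Big(\psi'-\frac\psi f\Big)' .\tag{3.10}$$
The three pieces are
$$\begin{aligned}fR'+v^2S'&=-\frac{D\psi}{4f}-\frac{f+v^2}2\big(Z\cdot Q+|Z|^2\psi\big),\\ fZ\cdot X'-G\cdot X&=fZ\cdot Q'-G\cdot Q-|Z|^2\big[(fB+\tfrac12)\psi+f\theta\,Z\cdot Q\big],\\ f\Big(\psi'-\frac\psi f\Big)'&=\Big(f|Z|^2+\frac1{4f}\Big)\psi+(fB+\tfrac12)\theta\,Z\cdot Q-f(\theta\,Z\cdot Q)' .\end{aligned}\tag{3.11}$$
Both $\psi$ and $Q'$ cancel in (3.10). With $D\theta'=1-\hat fB+\hat f\theta|Z|^2$, what remains is $\Lambda=-2f(\theta Z)'\cdot Q$. We arrive at the master equation
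$$(fQ')'=\Big[\mu\Big(q^2-\frac{\omega^2}f\Big)+M\Big]Q,\qquad M=U+\big(2f\theta\,Z\otimes Z\big)' .\tag{3.12}$$

The matrix $M$ is symmetric and regular at the horizon. It depends on $\omega$ and $q$ only through $v^2$, and it is analytic at $v^2=0$. All incoming solutions of (3.12) come from (3.6). The limit $v\to\infty$, where $\theta=1/B$, describes homogeneous fluctuations. There $Q$ consists of the anisotropy and of the scalars at fixed spatial volume element (compare [22]).

In the new variables the constraint (3.4) becomes
$$F\equiv G\cdot Q-fZ\cdot Q'+\big(f\theta|Z|^2-fB-\tfrac12\big)Z\cdot Q=\frac B2(R-S)-\frac S{2f}+\frac{\mu q^2D\psi}f .\tag{3.13}$$
If $Q=0$, then (3.8) fixes $\psi$ up to a constant, and (3.7) and (3.13) fix $R$ and $S$. This one-parameter family is the residual gauge mode. Hence $Q$ captures every physical fluctuation.

Near the boundary it is convenient to use (2.5) to rewrite
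$$M=a\,(\partial+Y)\otimes(\partial+Y)V+\frac{2v^2}{D^2}Z\otimes Z,\qquad Y=k+2\theta Z=\Big(\frac{|k|}D,\,2\theta\phi'\Big),\tag{3.14}$$
where $\partial$ acts only on $V$. By (2.7),
$$M=\frac{{\rm diag}\big(0,\Delta_I(\Delta_I-d)\big)+O(u^\iota)}{d^2u^2}.$$
The exponents in $u$ are therefore $\{0,1\}$ and $\{1-\Delta_I/d,\ \Delta_I/d\}$. A solution has $n+1$ sources:
$$h=-\frac{Q^0(1)}{|k|},\qquad\delta J^I=\text{the non-normalizable coefficient of }\ Q^I-\frac{Z^I}{Z^0}Q^0 .\tag{3.15}$$
The combination defining $\delta J^I$ is $\delta\phi^I$ at fixed $g_{\perp\perp}$. The number $h$ is the part of the boundary metric that cannot be removed by diffeomorphisms and Weyl transformations. All sources vanish exactly when $Q=O(u^{1/2})$, and we then call $Q$ normalizable.

### 3.3 Two bilinear identities

Write $W(Q_1,Q_2)=f(Q_1\cdot Q_2'-Q_2\cdot Q_1')$. It vanishes at the boundary if both arguments are normalizable.

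For two solutions of (3.3) with the same $q$, direct differentiation gives
$$\big[W(X_1,X_2)-R_1S_2+R_2S_1\big]'=(\omega_1^2-\omega_2^2)\,\frac\mu f\,X_1\cdot X_2 .\tag{3.16}$$
Inserting $X_i=Q_i+Z\psi_i$ and using (3.8), we also find
$$W(X_1,X_2)=W(Q_1,Q_2)+\psi_2F_1-\psi_1F_2+f(\theta_1-\theta_2)(Z\cdot Q_1)(Z\cdot Q_2),\tag{3.17}$$
where $\theta_1-\theta_2=(v_2^2-v_1^2)/D_1D_2=O(u^2)$. These are forms of the symplectic current. Pairing that current with thermodynamic variations, as we do next, is the method used for first-order transport in [23].

### 3.4 Zero modes from thermodynamics

We now solve (3.12) at $\omega=q=0$ for arbitrary $v$. Let $\delta$ be any variation in the space of black branes, taken at fixed $f$, and put
$$\sigma=\delta\ln(b^{2p}/w),\qquad\sigma_0=\sigma(0)=\delta\ln(s/T).$$
Varying (2.5) gives
$$(f\,\delta\Xi')'=U\delta\Xi+2\sigma G,\qquad 2f\sigma'-(1+2fB)\sigma+2fZ\cdot\delta\Xi=-\sigma_0 .\tag{3.18}$$
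The second relation is the integral of the sum of $(f\sigma')'=2\sigma(fB)'-2G\cdot\delta\Xi$ and $f\sigma''=2fB\sigma'-2fZ\cdot\delta\Xi'$.

Let $y$ be the solution of $y'+(B-\frac1{2f})y=-\sigma$ that is $O(f)$ at the horizon. By (3.18) and (2.6), the functions
$$X=\delta\Xi+Zy,\qquad S=\tfrac12(\sigma-\sigma_0+By),\qquad R=S+\sigma_0+\frac y{2f}\tag{3.19}$$
solve (3.3) with $\omega=q=0$. They are regular at the horizon, so $C=0$. The corresponding solution of (3.12) is
$$Q_\delta=\delta\Xi-\frac{\hat f\sigma+(f+v^2)\sigma_0}{D}\,Z,\qquad Q_\delta(0)=\delta\Xi_h .\tag{3.20}$$
Since $\delta\Xi_h$ is arbitrary, these are all the regular solutions. Their scalar sources are the variations $\delta J^I$, and their metric source is
$$h=(1-\lambda)\,\delta\ln T+\lambda\,\delta\ln s,\qquad\lambda\equiv-\frac{v^2}{1-v^2}.\tag{3.21}$$

Suppose that $Q_\delta$ is normalizable at $\lambda=\lambda_1$. Apply (3.17) to the single solution (3.19), decomposed with two values $\lambda_1$ and $\lambda_2$. The left side is zero, and the last term vanishes at the boundary. There $y=O(u)$, so $R$ and $S$ are bounded and $R-S\to\sigma_0$. From (3.7) and (3.13),
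$$\tfrac12B(\psi_1-\psi_2)\to(\lambda_2-\lambda_1)\sigma_0,\qquad 2F/B\to\sigma_0 .$$
Therefore
$$W\big(Q_\delta(\lambda_1),Q_\delta(\lambda_2)\big)\Big|_{f=1}=(\lambda_2-\lambda_1)\,\sigma_0^2 .\tag{3.22}$$
By (3.12) the left side equals $\int_0^1Q_\delta(\lambda_1)\cdot(M_{\lambda_2}-M_{\lambda_1})Q_\delta(\lambda_2)\,df$. Letting $\lambda_2\to\lambda_1$, we find that every normalizable zero mode obeys
$$\int_0^1Q_\delta\cdot\frac{\partial M}{\partial\lambda}\,Q_\delta\,df=\Big(\delta\ln\frac sT\Big)^2 .\tag{3.23}$$

As a check, consider the AdS-Schwarzschild brane. There
$$M_{00}=-\frac{2c}{(c+f)^2},\qquad Q^0_\delta=-|k|\,\frac{c-f}{c+f}\,\delta\ln s,\qquad c=\frac{d-2pv^2}{p-1}.\tag{3.24}$$
This solution is normalizable at $v^2=1/p$, the conformal speed of sound. Direct integration reproduces (3.23).

## 4 Stability at arbitrary momentum

A growing mode is an incoming, normalizable fluctuation with real $q$ and ${\rm Im}\,\omega>0$. In the helicity-2 and helicity-1 sectors the scalars do not fluctuate. The equations there are those of a massless scalar and of a Maxwell field with a positive coupling, and they have no growing modes [17]. It remains to study (3.12).

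### 4.1 Growing modes do not oscillate

Take a growing mode with $q\ne0$, represented as in (3.6). Near the boundary $Q=O(u^{1/2})$, and (3.8) gives
$$\psi=O(u^{2p/d})+O(u^{3/2}\ln u),\qquad \tfrac43\le\tfrac{2p}d<2 .$$
Thus $Z\cdot X$ is integrable, and $R$ and $S$ have finite limits. Since $D\psi\to0$, these limits satisfy $R(1)=v^2S(1)$.

Now pair the mode with its complex conjugate. Both $\psi/u$ and $\mu|\psi|^2/u$ tend to zero, so by (3.13) every term on the right of (3.17) vanishes at the boundary. At the horizon the bracket in (3.16) vanishes because ${\rm Im}\,\omega>0$. Integrating (3.16), we obtain
$${\rm Im}(\omega^2)\left[\frac{|S(1)|^2}{q^2}+\int_0^1\frac\mu f\,|X|^2\,df\right]=0 .\tag{4.1}$$
Hence $\omega$ is purely imaginary. At $q=0$ the same holds because (3.12) is then an ordinary self-adjoint eigenvalue problem for $\omega^2$.

Equation (4.1) is a counterpart of the positivity of kinetic energy proved for vacuum black holes by Prabhu and Wald [24].

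### 4.2 Counting the growing modes

By (4.1), every growing mode lies on a ray
$$q^2=(1-\lambda)E,\qquad\omega^2=-\lambda E,\qquad E>0,\quad0<\lambda\le1 .$$
The matrix $M$ is constant along a ray, and (3.12) becomes
$$-(fQ')'+M_\lambda Q=-E\,\mu\Big(1-\lambda+\frac\lambda f\Big)Q .\tag{4.2}$$
This is a self-adjoint problem with a positive weight and continuous spectrum $-E\in[0,\infty)$. The incoming condition is square integrability at the horizon. Normalizability is the Friedrichs condition at the boundary.

Let $N(\lambda)$ be the number of growing modes on the ray. By the min-max principle it is the index of the quadratic form
$$\int_0^1\big(f|Q'|^2+Q\cdot M_\lambda Q\big)\,df\tag{4.3}$$
on smooth functions with compact support in $(0,1)$. In particular, $N(1)$ counts the homogeneous instabilities.

The index does not depend on the weight. So $N(\lambda)$ is also the number of negative eigenvalues of
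$$\mathsf H_\lambda=\mu^{-1}\big(-\partial_ff\partial_f+M_\lambda\big)\quad\text{on }L^2(\mu\,df),\tag{4.4}$$
acting on functions that are regular at the horizon and normalizable.

In the coordinate $\int\sqrt{\mu/f}\,df$ this operator lives on a finite interval. At one end it is the radial Laplacian of a plane. At the other it has an inverse-square potential at or above the Hardy bound. It is therefore bounded below, with discrete spectrum. Moreover $\partial_\lambda M=O(1/u)$, so $\partial_\lambda\mathsf H_\lambda$ is bounded, and ordinary perturbation theory applies for $0\le\lambda\le1$.

The index can change only when an eigenvalue passes through zero. By section 3.4, the zero modes of $\mathsf H_\lambda$ are exactly the variations with
$$\delta J^I=0,\qquad\delta\big(T^{1-\lambda}s^\lambda\big)=0 .\tag{4.5}$$
At a non-degenerate state the variations with $\delta J=0$ form a line, and on it $\delta s\ne0$. Thus (4.5) holds only for $v^2=c_s^2$. This value is in range only if $c_s^2\le0$. The zero eigenvalue is then simple, and by (3.23) it increases strictly with $\lambda$. We conclude that
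$$N(\lambda)=N(1)+\begin{cases}1,&|\omega|^2/q^2<-c_s^2,\\0,&\text{otherwise}.\end{cases}\tag{4.6}$$

In particular, *a non-degenerate black brane has no growing mode at any momentum if and only if $c_s^2\ge0$ and it has no growing mode at $q=0$.*

### 4.3 The branch connected to high temperature

On this branch stability can be decided without solving any fluctuation equation.

First, $\mathsf H_0>0$ implies $\mathsf H_\lambda>0$ for all $\lambda\in[0,1]$. Suppose otherwise, and take the first $\lambda$ with a zero mode. If that mode had $\sigma_0=0$, then (4.5) would give $\delta T=\delta J=0$, which is a zero mode of $\mathsf H_0$. So $\sigma_0\neq0$, and by (3.23) the eigenvalue is strictly increasing there. It cannot then have been positive just before.

Second, $\mathsf H_0>0$ for the AdS-Schwarzschild brane. For $Q^0$ this holds because (3.24) has no zero on $[0,1]$ when $v=0$. For the scalars, note that $\Theta=\partial_r\ln(b^d\sqrt f)$ obeys $\partial_r\Theta+\Theta^2=-\frac dpV$ and diverges at the horizon. If $V\le V(0)$ along the solution, it follows that $\Theta>d/L$. Then, for any test function $\varphi$,
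$$\int\!dr\,b^d\sqrt f\Big[(\partial_r\varphi)^2-\frac{d^2}{4L^2}\varphi^2\Big]=\int\!dr\,b^d\sqrt f\Big[\Big(\partial_r\varphi+\frac{d}{2L}\varphi\Big)^2+\frac d{2L}\Big(\Theta-\frac dL\Big)\varphi^2\Big]>0 .\tag{4.7}$$
This gives positivity for all masses with $m^2L^2\ge-d^2/4$.

Third, the eigenvalues of $\mathsf H_0$ vary continuously with the background. By (4.5), one of them vanishes only where $(T,J^I)$ fail to be local coordinates.

Together these show that *every black brane connected to AdS-Schwarzschild through states where $(T,J^I)$ are local coordinates has no growing modes.*

## 5 Critical exponents $\{\nu,\eta\}$ and $z$

### 5.1 The susceptibility near a critical point

Fix the sources at their critical values, and label nearby states by $\ell=\ln(s/s_c)$. In (3.12) we treat $\omega$, $q^2$ and $v^2$ as independent parameters, and set $v=\omega/q$ only at the end.

The coefficients of (3.12) are analytic in these parameters near zero, and the boundary exponents do not depend on them. Hence the incoming solutions and their boundary coefficients are analytic in $(\omega,q^2,v^2)$ and smooth in $\ell$. This is what keeps the expansion under control at $c_s^2=0$. We write
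$$\epsilon=|\ell|+|\omega|/T+|q^2|/T^2+|v^2| .$$

At $\omega=q=0$ we have $Q^0(0)=-|k|\,\delta\ln s$. Non-degeneracy then says that a regular solution is uniquely fixed by the horizon coefficient of $Q^0$ and by $\delta J^I$. The same is true of incoming solutions for small $\epsilon$.

Let $Q_*$ be the incoming solution with $\delta J=0$ whose $Q^0$ has horizon coefficient $-|k|$. Let $h_*$ be its metric source. The quasinormal modes are the zeros of $h_*$. From (3.21),
$$h_*\big|_{\omega=q=0}=\frac{c_s^2-v^2}{1-v^2}.\tag{5.1}$$
At $\epsilon=0$ the solution $Q_*$ is normalizable. By (3.20) it equals
$$Q_c=\left(\frac{\partial\,\Xi}{\partial\ln s}\right)_{J,\ fb^{2p}} .\tag{5.2}$$

To find the other first derivatives of $h_*$, set $\ell=0$ and write $Q_*=h_*P+(\text{normalizable})$. Here $P$ is a solution with $h=1$ and $\delta J=0$. Let a dot denote the derivative at $\epsilon=0$ with respect to any one of $v^2$, $q^2$, $\omega$. Then
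$$W(Q_c,\dot Q_*)\big|_{f=1}=\dot h_*\,W(Q_c,P).\tag{5.3}$$
We apply this to each parameter in turn.

- For $v^2$, equation (3.22) gives $-1$ on the left, and (5.1) gives $\dot h_*=-1$. Thus $W(Q_c,P)=1$.
- For $q^2$, equation (3.12) gives $W(Q_c,\dot Q_*)'=\mu|Q_c|^2$, and the Wronskian vanishes at the horizon. Thus $\dot h_*=\int_0^1\mu|Q_c|^2df$.
- For $\omega$, the Wronskian is constant, and $\dot Q_*\simeq-\frac i{4\pi T}Q_c(0)\ln f$ at the horizon. Thus $\dot h_*=-i|Q_c(0)|^2/4\pi T$.

Altogether,
$$h_*=c_s^2+\kappa q^2\,[1+O(\epsilon)]-i\Gamma\omega\,[1+O(\epsilon)]-\frac{\omega^2}{q^2}\,[1+O(\epsilon)],\tag{5.4}$$
where
$$\kappa=\frac1{(4\pi T_c)^2}\int_0^1\Big(\frac b{b_h}\Big)^{2p}|Q_c|^2\,df,\qquad\Gamma=\frac1{4\pi T_c}\left[\frac{2(p-1)}p+\Big|\frac{\partial\phi_h}{\partial\ln s}\Big|^2\right].\tag{5.5}$$
The integrand is $O(u^{1-2p/d})$, so $0<\kappa<\infty$ in every model. The expression for $\Gamma$ is the sound attenuation implied by (1.1) and (1.2). Neither formula was used, so this checks the normalization in (5.3).

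Now let $Q_K$ be the incoming solution with unit source $\delta J^K$ and vanishing horizon coefficient of $Q^0$. By (3.21) its metric source is $h_K=(\partial\ln T/\partial J^K)_s+O(\epsilon)$. The solution with unperturbed boundary metric is $Q_K-(h_K/h_*)\,Q_*$. Reading off its expectation values gives
$$\chi_{IK}=\frac1{h_*}\left[-\Big(\frac{\partial\mathcal O_I}{\partial\ln s}\Big)_J\Big(\frac{\partial\ln T}{\partial J^K}\Big)_s+O(\epsilon)\right]=\frac1{h_*}\left[\frac sT\,\frac{\partial\mathcal O_I}{\partial s}\frac{\partial\mathcal O_K}{\partial s}+O(\epsilon)\right].\tag{5.6}$$
The second form uses a Maxwell relation. The leading numerator is not zero: a scale transformation changes $T$, while $(\partial T/\partial s)_J=0$, so $(\partial T/\partial J^K)_s\ne0$ for some $K$.

### 5.2 Scaling

The poles of the static susceptibility lie where $-q^2$ is an eigenvalue of $\mathsf H_0$. Exactly one eigenvalue tends to zero at the critical point. On the side where $c_s^2>0$, equation (5.4) therefore gives
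$$\xi^2=\frac\kappa{c_s^2}\,[1+O(\ell)] .\tag{5.7}$$
At the critical point itself $\chi(0,q)\propto1/\kappa q^2$.

Take $\ell\to0$ at fixed $\hat q=q\xi\neq0$ and $\hat\omega=\omega\xi^2/\sqrt\kappa$. Then $\epsilon\to0$, and
$$\frac{\chi_{IK}}{\xi^2}\ \longrightarrow\ \frac{s}{\kappa T}\,\frac{\partial_s\mathcal O_I\ \partial_s\mathcal O_K}{1+\hat q^2-i\dfrac\Gamma{\sqrt\kappa}\,\hat\omega-\dfrac{\hat\omega^2}{\hat q^2}} .\tag{5.8}$$
Comparison with (3.1) yields
$$\eta=0,\qquad z=2 .\tag{5.9}$$

By (5.1) and Rouché's theorem, $h_*$ has exactly two zeros with small $|\omega/q|$ when $q$ and $\ell$ are small. In the scaling limit they are
$$\omega_\pm=-\tfrac i2\Gamma q^2\pm\sqrt{c_s^2q^2+\left(\kappa-\tfrac14\Gamma^2\right)q^4}\,.\tag{5.10}$$
So (1.4) becomes exact in this limit, and its fitted coefficient is given by (5.5) as $f_L=-\kappa<0$.

The remaining exponents depend only on the order of the stationary point of $T(s)$. If $t_r\propto\ell^{\,j}$, then $c_s^2\propto\ell^{\,j-1}$ and $\mathcal O-\mathcal O_c\propto\ell$. On the critical isotherm $J-J_c\propto\ell^{\,j}$. With the definitions of [5],
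$$\alpha=\gamma=2\nu=1-\frac1j,\qquad\beta=\frac1j,\qquad\delta=j .\tag{5.11}$$

We can now see why [5] found $z=0$. That value was inferred from two relaxation rates evaluated at $q=0$. Such rates do stay finite: $\mathsf H_1$ has no zero mode at a non-degenerate state, so no homogeneous quasinormal frequency approaches zero. However, these modes belong to the regular part of $\chi$. The critical mode (5.2) carries energy, which is conserved. Accordingly, the singular part (5.8) vanishes as $\hat q\to0$ at fixed $\hat\omega$, and it cannot be seen at $q=0$.

### 5.3 $\mathcal N=2^*$ plasma

Set $m_f=0$. We take the following facts about the background from the numerical work [25,5]. The ordered branch is smoothly parametrized by $m_b/T$ until it reaches a quadratic turning point at $m_b/T_c\approx2.326$. The parameter $\rho_{11}\propto m_b^2/\sqrt{sT}$ is a good coordinate through that point, and $\rho_{11}^c\approx0.035187$.

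On these backgrounds the scalar $\chi$ decouples. Its mass squared is $-e^{2\alpha}+\frac14e^{8\alpha}\ge-\frac34$, and $V\le-3=V(0)$. By (4.7) it has no zero or negative modes. The variation along the branch at $T_c$ has $\delta T=0$ and $\delta\rho_{11}\ne0$, hence $\delta s\ne0$. So the turning point is a critical point in our sense, with $j=2$. By section 4.3, the whole ordered branch is free of growing modes.

The value of $\kappa$ can be extracted from published data. In the notation of [5], put $\tilde J=\hat\delta_3^2\rho_{11}$ and $\tilde{\mathcal O}=\hat\delta_3^2(\rho_{10}+4\rho_{11}\ln\hat\delta_3)$. The thermodynamic formulas there give, for the pressure $\mathcal P$,
$$32\pi G_N\mathcal P=\hat\delta_3^4-24\tilde J\tilde{\mathcal O}+{\rm const}\cdot\tilde J^2,\qquad8\pi G_N\,sT=\hat\delta_3^4 .$$
At the critical point $d\mathcal P=s\,dT=0$ along the branch, so $\partial\tilde{\mathcal O}/\partial\ln s=\hat\delta_3^4/24\tilde J$. Dimensional analysis gives $(\partial\ln T/\partial\tilde J)_s=1/2\tilde J$ there.

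The response $\mathcal Z$ computed in [5] equals $\delta\tilde{\mathcal O}/\delta\tilde J$ up to an additive constant. The first form of (5.6) therefore becomes
$$\mathcal Z^{-1}\simeq-48\,(\rho_{11}^c)^2\Big(c_s^2+\kappa q^2-i\Gamma\omega-\frac{\omega^2}{q^2}\Big).\tag{5.12}$$
In [5] the fitted coefficient of $(q/2\pi T)^2$ in the static $\mathcal Z^{-1}$ at $T_c$ is $-0.30963$. Its sign agrees with $\kappa>0$, and its value gives
$$(2\pi T_c)^2\kappa\approx5.2 .\tag{5.13}$$

The critical modes oscillate when $4\kappa>\Gamma^2$, which here means $\zeta/\eta_{\rm sh}\lesssim7.8$. With the numerical value $\zeta/\eta_{\rm sh}\approx6.65$ at $T_c$ [26], equation (5.10) gives
$$\omega_\pm\approx(\pm1.1-2.0\,i)\,\frac{q^2}{2\pi T_c}.\tag{5.14}$$
These poles lie off the imaginary axis, which is the axis scanned in [5].

On the disordered side, (5.10) then predicts two purely imaginary branches that merge and start to propagate as $q$ increases. This pattern was seen numerically in a thermodynamically unstable $\mathcal N=2^*$ state in [27].

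## 6 Conclusions

We analyzed the sound channel of all plasmas dual to (2.1). At a critical point the singular susceptibility is (5.8), and its two coefficients are given by (5.5) in terms of equilibrium solutions alone. For a quadratic turning point, and in particular for $\mathcal N=2^*$ plasma,
$$(\alpha,\beta,\gamma,\delta,\nu,\eta;\,z)=\left(\tfrac12,\tfrac12,\tfrac12,2,\tfrac14,0;\,2\right).\tag{6.1}$$
This derives the static part of (1.3) and corrects its dynamical part.

The value $z=2$ coincides with the mean-field value for model A of [19], but the dynamics is different. There are two critical poles, both vanish at $q=0$, and the scaling function depends on the model through the ratio $\Gamma/\sqrt\kappa$.

We also showed that growing modes never oscillate, and counted them in (4.6). If a non-degenerate brane has no homogeneous instability, it is unstable exactly when $c_s^2<0$. It then has one growing mode for each ratio $0<|\omega|/q<|c_s|$, and no others. A plasma cooled from high temperature meets no growing mode before $(T,J^I)$ cease to be good coordinates.

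These results concern linear modes of the classical action (2.1). They do not cover fields outside the Pilch-Warner truncation, bubble or brane nucleation, or $1/N$ corrections. For $\mathcal N=2^*$ plasma, the existence of the turning point and the numbers in (5.13) and (5.14) rest on earlier numerical work.

It would be interesting to extend (4.6) to charged branes, where instabilities at finite momentum are known to occur. The fate of $\mathcal N=2^*$ plasma below $T_c$ remains open.
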